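\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\eye}{\mathbf{I}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mG}{\mathbf{G}}
\newcommand{\mV}{\mathbf{V}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\vmu}{\boldsymbol{\mu}}
\newcommand{\vnu}{\boldsymbol{\nu}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
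\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Self-Repellent Random Walks on General Graphs --\\ A Short Proof of the Limit Theorems via Change of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The self-repellent random walk (SRRW) of Doshi, Hu and Eun modifies a reversible Markov chain on $N$ nodes by penalizing frequently visited nodes, with a strength $\alpha\ge0$. Their main theorem states that its empirical distribution converges almost surely to the stationary distribution of the chain, and obeys a central limit theorem with an explicit covariance. The known proof uses stochastic approximation theory and assumes that the empirical distribution stays away from the boundary of the simplex. We give a short proof that needs neither. It rests on one deterministic inequality: every path of length $n$ is at most $Cn^{\alpha N}$ times as likely under the SRRW as under the original chain. The SRRW therefore inherits the concentration of that chain, which gives almost sure convergence with a rate. With this rate in hand, a first-order expansion of the kernel writes each eigen-coordinate of the error as a weighted martingale sum, from which the covariance can be read off. The only limit theory we use is the Azuma--Hoeffding inequality, the Borel--Cantelli lemma and the martingale central limit theorem.
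\end{abstract}

\section{Introduction}\label{sec:intro}

A Markov chain Monte Carlo (MCMC) sampler on a graph can only move along edges, so it tends to return to places where it has already been. Doshi, Hu and Eun \cite{DHE} proposed to counter this by discounting each move according to the number of earlier visits to its destination. They showed, under a stability assumption, that the resulting walk still samples the intended distribution, and that its asymptotic covariance tends to zero as the discount is made stronger. The purpose of this paper is to prove their theorem directly and without that assumption.

Consider a connected undirected graph with node set $\cN=\{1,\dots,N\}$, $N\ge2$, in which loops are allowed. Write $\Sigma$ for the set of probability vectors on $\cN$, and $\Int(\Sigma)$ for those with positive entries. The \emph{base chain} is an irreducible transition matrix $\mP=[P_{ij}]$, supported on the edges and reversible with respect to the \emph{target} $\vmu\in\Int(\Sigma)$, so that $\mu_iP_{ij}=\mu_jP_{ji}$.

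\paragraph{The SRRW transition kernel:}
For $\alpha\ge0$ and $\vx\in\Int(\Sigma)$, let $\mK[\vx]$ be the transition matrix
\begin{equation}\label{eq:kernel}
K_{ij}[\vx]=\frac{P_{ij}\,(x_j/\mu_j)^{-\alpha}}{\sum_{l\in\cN}P_{il}\,(x_l/\mu_l)^{-\alpha}}.
\end{equation}
The \emph{self-repellent random walk} (SRRW) $\{X_n\}_{n\ge0}$ makes its next step with the matrix $\mK[\vx_n]$, where $\vx_n$ is its own empirical distribution so far. For $\alpha=0$ it is the base chain. The main theorem of \cite[Theorems 4.1 and 4.2]{DHE} asserts that
\[
\vx_n\xrightarrow[n\to\infty]{a.s.}\vmu,
\qquad
\sqrt n\,(\vx_n-\vmu)\xrightarrow[n\to\infty]{dist.}N(\mathbf 0,\mV(\alpha)),
\]
with the matrix $\mV(\alpha)$ given in \eqref{eq:V} below. It assumes that $\{\vx_n\}$ almost surely stays in a compact subset of $\Int(\Sigma)$. Whether this always holds is left open in \cite[Remark 4.5]{DHE}.

\paragraph{Our Contribution:}
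\begin{enumerate}
\item We show that the law of the first $n$ steps of the SRRW is at most $C(n+1)^{\alpha N}$ times the law of the base chain (Theorem~\ref{thm:domination}). The proof consists of Jensen's inequality and telescoping. A polynomial factor does no harm to a Gaussian tail bound, so $\vx_n\to\vmu$ follows at once, with the rate $\sqrt{(\log n)/n}$.

\item We deduce the central limit theorem (CLT) and the formula for $\mV(\alpha)$ from a scalar linear recursion for each eigenvector of $\mP$. Since the rate is already known, all second-order terms can be discarded by their size alone.

\item The proof covers every $\alpha\ge0$ and every initial condition, and it makes no stability assumption. Stability becomes a consequence, which answers the question above. We also obtain convergence of moments.
\end{enumerate}

\paragraph{Related Works:}
The model, the limit theorems and the formula for $\mV(\alpha)$ are due to \cite{DHE}. The proof there treats $\vx_n$ as a stochastic approximation with Markovian noise, in the tradition of Bena\"im's work on vertex-reinforced walks \cite{Benaim}. It computes the stationary law of each $\mK[\vx]$ and studies the resulting mean-field ODE through its fixed points, a Lyapunov function and its Jacobian. It then controls the Poisson equations of the whole family $\mK[\vx]$, applies two general theorems of Delyon \cite{Delyon}, and solves a matrix Lyapunov equation. We need none of these steps, and we invert only the fixed matrix $\eye-\mP$, on functions of mean zero.

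The same authors later extended the theorem to more general step sizes \cite{HDE}, keeping the stability assumption. We know of no proof for the SRRW other than those in \cite{DHE,HDE}. Related samplers have been analyzed by stochastic approximation in \cite{HME,SRMC}, and \cite{SRMC} proves stability for its own, different, algorithm. Ding and Anantharam \cite{DA} give a direct analysis of a walk that penalizes overused edges exponentially. That walk has a smaller order of error and is not the SRRW.

Several of our ingredients are borrowed. The quadratic form in Section~\ref{sec:domination} is the one in the Donsker--Varadhan rate function of a reversible chain \cite{DV}. Lemma~\ref{lem:sum} can be seen as an instance of the ``be the leader'' inequality of online learning \cite{KV}. Large deviations of self-interacting walks are studied, for instance, in \cite{BWZ,CT}. Our CLT step is an explicit first-order case of the standard Poisson equation, or perturbed test function, technique \cite{BMP,KY}. What we believe to be new is the domination bound, and its use in place of the ODE method.

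\paragraph{Structure of the paper:}
Section~\ref{sec:setup} fixes the notation and defines the process. Section~\ref{sec:domination} compares the SRRW with its base chain, and Section~\ref{sec:main} states the limit theorems and their consequences for sampling. Section~\ref{sec:conclusion} concludes. Complete proofs are in Appendices~\ref{app:domination} and~\ref{app:main}.

\section{Algorithmic setup}\label{sec:setup}

\subsection{Preliminaries}

\paragraph{Basic Notations:}
We identify a column vector $\vf\in\R^N$ with the function $i\mapsto f(i)$ on $\cN$. Products, quotients and powers of vectors are taken entrywise, $\ones$ is the all-ones vector, and $\|\cdot\|$ is the maximum norm. We put $\langle\vf,\vg\rangle=\sum_i\mu_if(i)g(i)$. The positive constants $C,c$, and those implied by $O(\cdot)$, may change from line to line. They are \emph{deterministic} and, unless we say otherwise, depend only on $\mP$, $\alpha$ and the initial vector $\vnu$ introduced below.

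\paragraph{Time-Reversible Markov Chains:}
The matrix $\mP$ is self-adjoint for $\langle\cdot,\cdot\rangle$. It thus has an orthonormal basis of right eigenvectors $\vv_1,\dots,\vv_N=\ones$, with eigenvalues $-1\le\lambda_1\le\dots\le\lambda_{N-1}<\lambda_N=1$. The corresponding left eigenvectors are the entrywise products $\vu_i=\vmu\vv_i$. Since $\sum_i\vu_i\vv_i^T=\eye$, we have
\begin{equation}\label{eq:expand}
\vx-\vmu=\sum_{i<N}(\vv_i^T\vx)\,\vu_i\qquad(\vx\in\Sigma).
\end{equation}

\paragraph{Martingales:}
We quote two classical results. The \emph{Azuma--Hoeffding inequality} \cite{Azuma} says that martingale differences with $|d_k|\le b$ satisfy
\[
\prob\big(|d_1+\dots+d_n|\ge t\big)\le2e^{-t^2/(2nb^2)}\qquad(t\ge0).
\]
The \emph{martingale CLT} is used in the following form (\cite[Corollary 3.1]{HH} with the Cram\'er--Wold device). For each $n$, let $\vd_{n,1},\dots,\vd_{n,n}$ be vector-valued martingale differences for a filtration $\{\cF_k\}$, with $\|\vd_{n,k}\|\le b/\sqrt n$ for a constant $b$. If $\sum_k\E[\vd_{n,k}\vd_{n,k}^T\mid\cF_{k-1}]$ converges in probability to a constant matrix $\mathbf W$, then $\sum_k\vd_{n,k}$ converges in distribution to $N(\mathbf 0,\mathbf W)$.

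\subsection{SRRW iteration and the related base chain}

Fix $X_0\in\cN$ and $\vnu\in\Int(\Sigma)$, and let $\cF_n=\sigma(X_0,\dots,X_n)$. As in \cite{DHE}, the SRRW is defined by
\begin{equation}\label{eq:srrw}
\vx_n=\frac1{n+1}\Big(\vnu+\sum_{k=1}^n\boldsymbol\delta_{X_k}\Big),
\qquad
\prob_\alpha(X_{n+1}=j\mid\cF_n)=K_{X_nj}[\vx_n],
\end{equation}
where $\boldsymbol\delta_i$ is the $i$-th unit vector. We write $\E_\alpha$ for expectation under $\prob_\alpha$. The measure $\prob_0$ is the law of the base chain started at $X_0$, and $\vx_n$ is the same function of the path under every $\prob_\alpha$.

\section{Domination of the SRRW by its base chain}\label{sec:domination}

The results of this section are proved in Appendix~\ref{app:domination}. They are based on the square roots of the normalized visit counts,
\[
\vf_n=\big((n+1)\,\vx_n/\vmu\big)^{1/2}.
\]
The vectors $\vf_{n-1}$ and $\vf_n$ differ only at the node $X_n$, where $\mu_if(i)^2$ increases by one. Following the quadratic form $\langle\vf_n,\mP\vf_n\rangle$ along the path gives an inequality that involves no probability.

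\begin{lemma}\label{lem:sum}
For every $n\ge1$ and every sequence of nodes $X_1,\dots,X_n$,
\[
\sum_{k=1}^n\frac{(\mP\vf_k)(X_k)}{f_k(X_k)}\le n+1.
\]
\end{lemma}

These ratios have average at most $1+1/n$, so their product is at most $e$. Up to a polynomial factor, a power of that product bounds the likelihood ratio of the two walks.

\begin{theorem}[Domination]\label{thm:domination}
For every $\alpha\ge0$, $n\ge1$ and $A\in\cF_n$,
\[
\prob_\alpha(A)\le C\,(n+1)^{\alpha N}\,\prob_0(A).
\]
\end{theorem}

\begin{corollary}[Concentration]\label{cor:concentration}
For every $\alpha\ge0$, $n\ge1$ and $t\ge0$,
\[
\prob_\alpha\big(\|\vx_n-\vmu\|\ge t\big)\le C\,n^{\alpha N}e^{-cnt^2}.
\]
\end{corollary}

\section{Main results -- Convergence and asymptotic covariance of SRRW}\label{sec:main}

The two theorems below hold under $\prob_\alpha$ for every $\alpha\ge0$ and every $(\vnu,X_0)\in\Int(\Sigma)\times\cN$, with no further assumption. The proofs for this section are in Appendix~\ref{app:main}.

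\begin{theorem}[Almost sure convergence]\label{thm:lln}
There is a constant $B$ such that, almost surely, $\|\vx_n-\vmu\|\le B\sqrt{(\log n)/n}$ for all sufficiently large $n$. In particular, $\vx_n\to\vmu$ almost surely.
\end{theorem}

\begin{theorem}[Central limit theorem]\label{thm:clt}
As $n\to\infty$, the vector $\sqrt n\,(\vx_n-\vmu)$ converges in distribution to $N(\mathbf 0,\mV(\alpha))$, where
\begin{equation}\label{eq:V}
\mV(\alpha)=\sum_{i=1}^{N-1}\frac1{2\alpha(1+\lambda_i)+1}\cdot\frac{1+\lambda_i}{1-\lambda_i}\,\vu_i\vu_i^T.
\end{equation}
\end{theorem}

The proof explains the two factors in \eqref{eq:V}. To leading order, $n\,\vv_i^T\vx_n$ is a sum of martingale differences in which the $k$-th term is discounted by $(k/n)^{\alpha(1+\lambda_i)}$. The differences have average variance $(1+\lambda_i)/(1-\lambda_i)$, just as for the base chain. The discount contributes the factor $\int_0^1s^{2\alpha(1+\lambda_i)}\,ds$. The same representation gives uniform integrability.

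\begin{corollary}[Convergence of moments]\label{cor:moments}
For every $q\ge1$, we have $\sup_n\E_\alpha\|\sqrt n\,(\vx_n-\vmu)\|^q<\infty$. Hence, with $\mathbf Z\sim N(\mathbf 0,\mV(\alpha))$ and any $p\ge1$,
\[
n\,\E_\alpha\big[(\vx_n-\vmu)(\vx_n-\vmu)^T\big]\to\mV(\alpha),
\qquad
\sqrt n\,\E_\alpha\|\vx_n-\vmu\|_p\to\E\|\mathbf Z\|_p.
\]
\end{corollary}

The existence of the second limit is stated in \cite[Corollary 4.4]{DHE}.

\begin{remark}
Every $\vx_n$ lies in $\Int(\Sigma)$, and so does the limit $\vmu$. By Theorem~\ref{thm:lln}, the set $\{\vx_n:n\ge0\}\cup\{\vmu\}$ is therefore almost surely a compact subset of $\Int(\Sigma)$. This is the stability assumption of \cite{DHE}, in which the compact set may depend on the path \cite[Appendix E]{DHE}.
\end{remark}

\paragraph{SRRW for MCMC sampling:}
For a fixed $\vg\in\R^N$, the estimator $\psi_n(g)=\frac1n\sum_{k=1}^ng(X_k)$ differs from $\vg^T\vx_n$ by $O(\|\vg\|/n)$. It therefore converges almost surely to $\vg^T\vmu$ and is asymptotically normal with variance $\vg^T\mV(\alpha)\vg$. By Corollary~\ref{cor:moments}, $n$ times its mean square error tends to this same number. The variance comparisons of \cite[Corollaries 4.3 and 4.7]{DHE} use only the formula \eqref{eq:V}, so they too hold without the stability assumption.

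\section{Conclusion}\label{sec:conclusion}

Self-repellence can raise the probability of a path by at most a polynomial factor. This one fact gives the convergence of the SRRW, its stability, and a rate strong enough to reduce the CLT to a linear recursion. The prefactor $n^{\alpha N}$ makes Corollary~\ref{cor:concentration} a tool for asymptotics rather than a sharp finite-time bound. We have treated the range $\alpha\ge0$ of the theorems in \cite{DHE}. We make no claim about negative $\alpha$, which is discussed informally there, or about the weighted empirical measures of \cite{HDE}.

\appendix

\section{Proof of results in Section~\ref{sec:domination}}\label{app:domination}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:sum}}]
Let $Q_k=\langle\vf_k,\mP\vf_k\rangle$. Then $Q_0\ge0$ and $Q_n\le\langle\vf_n,\vf_n\rangle=n+1$. At step $k$ only the coordinate $i=X_k$ changes, from $s=f_{k-1}(i)$ to $t=f_k(i)>s$, and $\mu_i(t^2-s^2)=1$. By reversibility,
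\begin{align*}
Q_k-Q_{k-1}
&=\mu_iP_{ii}(t^2-s^2)+2\mu_i(t-s)\sum_{j\ne i}P_{ij}f_k(j)\\
&=P_{ii}+\frac2{s+t}\sum_{j\ne i}P_{ij}f_k(j)
\;\ge\;\frac{(\mP\vf_k)(i)}{f_k(i)}.
\end{align*}
Sum over $k=1,\dots,n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:domination}}]
Fix a path $X_0,\dots,X_n$. The function $t\mapsto t^{-2\alpha}$ is convex on $(0,\infty)$, so Jensen's inequality gives
\[
K_{ij}[\vx_k]=\frac{P_{ij}\,f_k(j)^{-2\alpha}}{\sum_lP_{il}\,f_k(l)^{-2\alpha}}
\le P_{ij}\left(\frac{(\mP\vf_k)(i)}{f_k(j)}\right)^{2\alpha}.
\]
The $\prob_\alpha$-probability of the path is thus at most $\Pi^{2\alpha}$ times its $\prob_0$-probability, where
\[
\Pi=\prod_{k=1}^n\frac{(\mP\vf_{k-1})(X_{k-1})}{f_{k-1}(X_k)}
=\frac{(\mP\vf_0)(X_0)}{(\mP\vf_n)(X_n)}\cdot
\prod_{k=1}^n\frac{f_k(X_k)}{f_{k-1}(X_k)}\cdot
\prod_{k=1}^n\frac{(\mP\vf_k)(X_k)}{f_k(X_k)}.
\]
The first factor is at most $\max_jf_0(j)/\min_jf_0(j)$, because $\vf_n\ge\vf_0$. The second telescopes node by node to
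\[
\prod_{j\in\cN}\frac{f_n(j)}{f_0(j)}\le(n+1)^{N/2}\prod_{j\in\cN}\nu_j^{-1/2}.
\]
The third is at most $e$, by Lemma~\ref{lem:sum} and the inequality $t\le e^{t-1}$. Hence $\Pi^{2\alpha}\le C(n+1)^{\alpha N}$, and it remains to sum over the paths in $A$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:concentration}}]
Under $\prob_0$, for $i<N$, the sum $M_{n,i}=\sum_{k=1}^n\big(v_i(X_k)-\lambda_iv_i(X_{k-1})\big)$ is a martingale with bounded differences, and
\[
(1-\lambda_i)(n+1)\,\vv_i^T\vx_n=M_{n,i}+O(1).
\]
By \eqref{eq:expand}, $n\|\vx_n-\vmu\|\le C_1(1+\max_i|M_{n,i}|)$ for some constant $C_1$. If $nt\ge2C_1$, the Azuma--Hoeffding inequality gives $\prob_0(\|\vx_n-\vmu\|\ge t)\le Ce^{-cnt^2}$. If $nt<2C_1$, then $nt^2<4C_1^2$, and the same bound is trivial for large $C$. Now apply Theorem~\ref{thm:domination}.
\end{proof}

\section{Proof of results in Section~\ref{sec:main}}\label{app:main}

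From here on we work under $\prob_\alpha$.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:lln}}]
Take $t=B\sqrt{(\log n)/n}$ in Corollary~\ref{cor:concentration}, with $cB^2=\alpha N+2$. The bound becomes $Cn^{-2}$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:clt}}]
Put $\mK_n=\mK[\vx_n]$, $\vz_n=\vx_n/\vmu-\ones$ and, for $n\ge1$, $\epsilon_n=\|\vz_n\|^2+1/n$. On every path, $\|\vz_n\|=O(1)$ and $\|\vz_{n+1}-\vz_n\|=O(1/n)$. Define the one-step covariance of the base chain by
\[
\Gamma(\vg,\vh)=\mP(\vg\vh)-(\mP\vg)(\mP\vh).
\]
Since $\vmu^T\mP=\vmu^T$ and $\mP$ is self-adjoint,
\begin{equation}\label{eq:mean}
\vmu^T\Gamma(\vv_i,\vh)=\langle\vv_i,\vh\rangle-\langle\mP\vv_i,\mP\vh\rangle=(1-\lambda_i^2)\langle\vv_i,\vh\rangle.
\end{equation}

\emph{Step 1: a test function.}
For every $\vh\in\R^N$,
\begin{equation}\label{eq:taylor}
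\mK_n\vh=\frac{\mP\big((\ones+\vz_n)^{-\alpha}\vh\big)}{\mP\big((\ones+\vz_n)^{-\alpha}\big)}
=\mP\vh-\alpha\,\Gamma(\vh,\vz_n)+O\big(\|\vh\|\,\|\vz_n\|^2\big).
\end{equation}
For $\|\vz_n\|\le1/2$ this is Taylor's formula. Otherwise it is trivial, because $\mK_n\vh$, $\mP\vh$ and $\Gamma(\vh,\vz_n)$ are all $O(\|\vh\|)$.

Fix $i<N$, and write $\vv=\vv_i$, $\lambda=\lambda_i$ and $a=a_i=\alpha(1+\lambda_i)\ge0$. The matrix $\mG=\sum_{j<N}(1-\lambda_j)^{-1}\vv_j\vu_j^T$ satisfies $(\eye-\mP)\mG\vg=\vg-(\vmu^T\vg)\ones$ for all $\vg$. Set
\[
\vh_n=\frac{\vv-\alpha\,\mG\,\Gamma(\vv,\vz_n)}{1-\lambda}.
\]
Then $\vh_n=\vv/(1-\lambda)+O(\|\vz_n\|)$ is bounded, and $\vh_{n+1}-\vh_n=O(1/n)$. By \eqref{eq:taylor},
\begin{align*}
(1-\lambda)(\vh_n-\mK_n\vh_n)
&=(\eye-\mP)\big(\vv-\alpha\,\mG\,\Gamma(\vv,\vz_n)\big)+\alpha\,\Gamma(\vv,\vz_n)+O(\|\vz_n\|^2)\\
&=(1-\lambda)\vv+\alpha\big(\vmu^T\Gamma(\vv,\vz_n)\big)\ones+O(\|\vz_n\|^2).
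\end{align*}
Using \eqref{eq:mean} and $\langle\vv,\vz_n\rangle=\vv^T\vx_n$, we obtain
\begin{equation}\label{eq:poisson}
\vh_n-\mK_n\vh_n=\vv+a\,(\vv^T\vx_n)\ones+O(\|\vz_n\|^2).
\end{equation}

\emph{Step 2: a linear recursion.}
Define
\[
\xi_{n+1}=h_n(X_{n+1})-(\mK_n\vh_n)(X_n),
\qquad
U_n=(n+1)\,\vv^T\vx_n-v(X_n)+h_n(X_n).
\]
The $\xi_n$ are bounded martingale differences, and $U_n=n\,\vv^T\vx_n+O(1)=O(n)$. For $n\ge1$, equations \eqref{eq:srrw} and \eqref{eq:poisson} give
\begin{align*}
U_{n+1}-U_n&=v(X_n)+h_{n+1}(X_{n+1})-h_n(X_n)\\
&=\xi_{n+1}+\big(\vv-\vh_n+\mK_n\vh_n\big)(X_n)+O(1/n)
=\xi_{n+1}-\frac an\,U_n+O(\epsilon_n).
\end{align*}
As $1-a/n=(n/(n+1))^a+O(n^{-2})$, this can be written
\[
(n+1)^aU_{n+1}-n^aU_n=(n+1)^a\big(\xi_{n+1}+O(\epsilon_n)\big).
\]
Sum these identities and divide by $n^a$. Since $(k/n)^a\le1$ for $k\le n$, and $U_1,\xi_1=O(1)$, we find on restoring the index $i$ that
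\begin{equation}\label{eq:representation}
n\,\vv_i^T\vx_n=\sum_{k=1}^n\Big(\frac kn\Big)^{a_i}\xi_{k,i}+O\Big(\sum_{k=1}^n\epsilon_k\Big).
\end{equation}
By Theorem~\ref{thm:lln}, almost surely $\epsilon_k\le C(\log k)/k$ for all large $k$. The last term in \eqref{eq:representation} is therefore almost surely $o(\sqrt n)$.

\emph{Step 3: the covariance.}
Fix $i,j<N$. Since $\mK_k=\mP+O(\|\vz_k\|)$ and $\vh_{k,i}=\vv_i/(1-\lambda_i)+O(\|\vz_k\|)$,
\[
b_{k+1}:=\E_\alpha[\xi_{k+1,i}\,\xi_{k+1,j}\mid\cF_k]
=\frac{\Gamma(\vv_i,\vv_j)(X_k)}{(1-\lambda_i)(1-\lambda_j)}+O(\|\vz_k\|).
\]
By Theorem~\ref{thm:lln} and \eqref{eq:mean}, the average $\frac1n\sum_{k\le n}b_k$ converges almost surely to
\[
b=\frac{\vmu^T\Gamma(\vv_i,\vv_j)}{(1-\lambda_i)(1-\lambda_j)}
=\begin{cases}\dfrac{1+\lambda_i}{1-\lambda_i},&i=j,\\[2mm]0,&i\ne j.\end{cases}
\]
The weights $(k/n)^{a_i+a_j}$ lie in $[0,1]$ and are nondecreasing in $k$. Summation by parts thus bounds $\big|\sum_{k\le n}(k/n)^{a_i+a_j}(b_k-b)\big|$ by $2\max_{m\le n}\big|\sum_{k\le m}(b_k-b)\big|$, which is $o(n)$. Hence, almost surely,
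\[
\frac1n\sum_{k=1}^n\Big(\frac kn\Big)^{a_i+a_j}b_k\longrightarrow b\int_0^1s^{a_i+a_j}\,ds=\frac b{a_i+a_j+1}.
\]
Apply the martingale CLT to $\vd_{n,k}=n^{-1/2}\big[(k/n)^{a_i}\xi_{k,i}\big]_{i<N}$. Together with \eqref{eq:representation}, it shows that the coordinates $\sqrt n\,\vv_i^T\vx_n$, $i<N$, converge jointly in distribution to independent centered Gaussians with variances
\[
\frac1{2a_i+1}\cdot\frac{1+\lambda_i}{1-\lambda_i}.
\]
By \eqref{eq:expand}, this is the assertion of the theorem.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:moments}}]
Here constants may depend on $q$. For $k\ge2$, take $t=B\sqrt{(\log k)/k}$ in Corollary~\ref{cor:concentration}, now with $cB^2=\alpha N+q$. Since $\vz_k$ is bounded, this shows that $\epsilon_k$ has $L^q$ norm $O((\log k)/k)$. By Minkowski's inequality, the last term in \eqref{eq:representation} has $L^q$ norm $O(\log^2(n+1))$. The martingale sum has $L^q$ norm $O(\sqrt n)$, by the Azuma--Hoeffding inequality. With \eqref{eq:expand}, this proves the moment bound. Every power of $\|\sqrt n\,(\vx_n-\vmu)\|$ is then uniformly integrable, and the two limits follow from Theorem~\ref{thm:clt}.
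\end{proof}

\end{document}
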